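\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PathH}{H^{\mathrm{GLMY}}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}

\title[A Short Proof of the Sharp Curvature Threshold]
{A Short Proof of the Sharp Curvature Threshold for GLMY Path Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bai, Li, and Yau showed that a finite simple graph $G$ whose edges all have
Lin--Lu--Yau curvature greater than $1/2$ satisfies $\PathH_1(G;\R)=0$, and
that $1/2$ cannot be lowered.  We give a short proof directly from the
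definitions, by summing one elementary inequality against a coupling.  The
same computation shows that if $\PathH_1(G;\R)\neq0$, then some edge
$\{x,y\}$ with endpoint degrees $d_x,d_y\geq2$ satisfies
\[
\kappa(x,y)\leq\frac13\left(1+\frac1{\max\{d_x,d_y\}}\right).
\]
Every balanced clique blow-up of $C_5$ attains this bound, and $C_5$ is the
only connected graph with nonzero first homology at the threshold $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Grigor'yan, Lin, Muranov, and Yau associated to every digraph a chain complex
of directed paths, whose homology is now called GLMY path homology
\cite{GLMY2020}.  The theory applies to an undirected graph once each edge is
given both directions.  In this setting, Kempton, M\"unch, and Yau showed that
the first homology is the quotient of the cycle space by the $3$- and
$4$-cycles, and that it vanishes under positive Bakry--\'Emery curvature
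\cite{KMY2021}.

Ollivier defined a Ricci curvature by optimal transport \cite{Ollivier2009},
and Lin, Lu, and Yau adapted it to graphs \cite{LLY2011}.  For curvature of
this type, Hehl and M\"unch bounded the first Betti number of a complex in
which $5$-cycles are filled as well \cite{HehlMunch2025}.  Path homology does
not fill $5$-cycles, and $C_5$ is positively curved with nonzero first
homology.  Bai, Li, and Yau found how large the minimum edge curvature
$\kappa_{\min}$ must be to exclude such examples \cite[Theorem~1.1]{BLY2026}.
The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Bai--Li--Yau]\label{thm:half}
Every finite simple graph $G$ with $E(G)\neq\varnothing$ satisfies
\[
\kappa_{\min}(G)>\frac12
\quad\Longrightarrow\quad
\PathH_1(G;\R)=0.
\]
The implication fails if the hypothesis is weakened to
$\kappa_{\min}(G)\geq1/2$.
\end{theorem}

The argument gives a more precise estimate with no additional work.

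\begin{theorem}[Degree-dependent bound]\label{thm:degree}
If a finite simple graph $G$ has $\PathH_1(G;\R)\neq0$, then it has an edge
$\{x,y\}$ with $2\leq d_x\leq d_y$ and
\begin{equation}\label{eq:degree}
\kappa(x,y)\leq\frac13\left(1+\frac1{d_y}\right)\leq\frac12.
\end{equation}
\end{theorem}

The path complex is defined over $\mathbb Q$, so, as in \cite{BLY2026}, one may
replace $\R$ by any field of characteristic zero.

Our starting point is taken from \cite{BLY2026}: choose a nonzero cycle
$\omega$ orthogonal to all boundaries, and an edge $\{x,y\}$ on which
$|\omega|$ is largest, normalized so that $\omega_{xy}=1$.  From there, Bai,
Li, and Yau construct a Lipschitz test function.  They integrate $\omega$ to a
local potential, compress the potential by a piecewise-linear map, extend it by
McShane's formula, insert it into the Laplacian characterization of curvature
\cite{MW2019}, and estimate the positive and negative parts of $\omega$.

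We use none of these five steps, nor the cycle-space presentation of
\cite{KMY2021}.  Instead, we add up $\omega$ along $u,x,y,v$, where $u$ and
$v$ are lazy random-walk steps from $x$ and $y$.  Because $\omega$ is a cycle,
this sum has mean $1$ under every coupling.  It is also at most
$\frac32d(u,v)$: it never exceeds $3$, and it equals $\omega_{uv}$ when
$d(u,v)\leq1$.  So every coupling costs at least $2/3$, and keeping track of
the mass at $x$ improves this to \eqref{eq:degree}.  The device of summing
harmonic increments against a transport plan appears in
\cite[Section~3.1]{HehlMunch2025}, for Lipschitz functions under nonnegative
curvature.  The new ingredient here is the comparison with the factor $3/2$,
inequality \eqref{eq:key} below.

Section~\ref{sec:prelim} recalls the two definitions.
Section~\ref{sec:proof} proves Theorem~\ref{thm:degree}, and with it the
implication in Theorem~\ref{thm:half}.  Section~\ref{sec:examples} verifies
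sharpness and determines the extremal graphs at the threshold, a question left
open in \cite{BLY2026}.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple, and all coefficients are real.  We write $d$
for the graph distance, $u\sim v$ if $d(u,v)=1$, and $u\simeq v$ if
$d(u,v)\leq1$.  A vertex $x$ has degree $d_x$, closed neighborhood
$N[x]=\{u:u\simeq x\}$, and indicator function $\one_x$.

\subsection{GLMY path homology}

Let $\cR_p$ be the vector space spanned by the symbols $e_{v_0\ldots v_p}$
with $v_i\in V(G)$, where a symbol with two equal consecutive indices is set
to zero.  We need the boundary operator only in degrees one and two:
\[
\partial e_{ab}=e_b-e_a,
\qquad
\partial e_{abc}=e_{bc}-e_{ac}+e_{ab}.
\]
These formulas remain valid when two consecutive indices coincide, since both
sides are then zero.  Let $\cA_p\subseteq\cR_p$ be spanned by the symbols with
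$v_0\sim v_1\sim\cdots\sim v_p$.  By definition \cite{GLMY2020},
\[
\Omega_2=\{\sigma\in\cA_2:\partial\sigma\in\cA_1\},
\qquad
\PathH_1(G;\R)=\ker(\partial|_{\cA_1})\big/\partial\Omega_2.
\]

\subsection{Lin--Lu--Yau curvature}

Let $x\sim y$ and $0\leq\alpha<1$.  The probability measure $\mu_x^\alpha$
gives mass $\alpha$ to $x$ and mass $(1-\alpha)/d_x$ to each neighbor of $x$.
A \emph{coupling} is a probability measure $\pi$ on $N[x]\times N[y]$ with
marginals $\mu_x^\alpha$ and $\mu_y^\alpha$.  The transport distance and the
curvature of the edge \cite{LLY2011} are
\[
W_1(\mu_x^\alpha,\mu_y^\alpha)=\min_\pi\sum_{u,v}\pi(u,v)\,d(u,v),
\qquad
\kappa(x,y)=\lim_{\alpha\to1^-}
\frac{1-W_1(\mu_x^\alpha,\mu_y^\alpha)}{1-\alpha},
\]
and $\kappa_{\min}(G)$ is the least curvature of an edge.  All distances in
the sum are at most $3$, so $G$ need not be connected.

\section{The one-half vanishing theorem}\label{sec:proof}

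The implication in Theorem~\ref{thm:half} follows from
Theorem~\ref{thm:degree} by contraposition.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
\emph{A harmonic cycle.}
Give $\cA_1$ the inner product in which the $e_{ab}$, indexed by ordered
adjacent pairs, are orthonormal.  Since $\PathH_1(G;\R)\neq0$, there is a
nonzero $\omega\in\cA_1$ with $\partial\omega=0$ and
$\omega\perp\partial\Omega_2$.  For $a\simeq b$ put
$\omega_{ab}=\langle\omega,e_{ab}\rangle$; in particular, $\omega_{aa}=0$.

If $a\simeq b\simeq c$ and $a\simeq b'\simeq c$, then
$e_{abc}-e_{ab'c}\in\cA_2$ has boundary
$e_{ab}+e_{bc}-e_{ab'}-e_{b'c}\in\cA_1$.  It therefore lies in $\Omega_2$, and
\begin{equation}\label{eq:closed}
\omega_{ab}+\omega_{bc}=\omega_{ab'}+\omega_{b'c}.
\end{equation}
Taking $b'=c=a$ gives $\omega_{ba}=-\omega_{ab}$.  Hence the coefficient of
$e_a$ in $\partial\omega$ is $-2\sum_{b\sim a}\omega_{ab}$, and so
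\begin{equation}\label{eq:divergence}
\sum_{b\sim a}\omega_{ab}=0\qquad(a\in V(G)).
\end{equation}

Choose an edge $\{x,y\}$ maximizing $|\omega_{xy}|$, labeled so that
$d_x\leq d_y$, and divide $\omega$ by $\omega_{xy}$.  Now $\omega_{xy}=1$ and
$|\omega_{ab}|\leq1$ for all $a\simeq b$.  By \eqref{eq:divergence},
$d_x\geq2$.

\medskip
\noindent\emph{A pointwise inequality.}
For $u\in N[x]$ and $v\in N[y]$, set
\[
L(u,v)=\omega_{ux}+\omega_{xy}+\omega_{yv}.
\]
If $u\simeq v$, then \eqref{eq:closed} with $(a,b,c,b')=(u,x,y,v)$ gives
$L(u,v)=\omega_{uv}$.  We claim that in all cases
\begin{equation}\label{eq:key}
3\,d(u,v)\geq2L(u,v)+\one_x(u)-\one_x(v).
\end{equation}
If $u=v$, both sides are zero.  If $u\sim v$, the right side is at most
$2\omega_{uv}+1\leq3$.  If $d(u,v)\geq2$, the left side is at least $6$, while
the right side is at most $2\cdot3$ for $u\neq x$ and at most $2\cdot2+1$ for
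$u=x$.

\medskip
\noindent\emph{Summation against a coupling.}
Let $\pi$ be any coupling of $\mu_x^\alpha$ and $\mu_y^\alpha$.  By
\eqref{eq:divergence},
\begin{equation}\label{eq:mean}
\sum_{u,v}\pi(u,v)L(u,v)
=\frac{1-\alpha}{d_x}\sum_{u\sim x}\omega_{ux}
+1+\frac{1-\alpha}{d_y}\sum_{v\sim y}\omega_{yv}=1.
\end{equation}
Summing \eqref{eq:key} against an optimal coupling therefore gives
\[
3\,W_1(\mu_x^\alpha,\mu_y^\alpha)
\geq2+\mu_x^\alpha(x)-\mu_y^\alpha(x)
=3-(1-\alpha)\left(1+\frac1{d_y}\right).
\]
Rearranging and letting $\alpha\to1^-$ yields
$\kappa(x,y)\leq\frac13(1+1/d_y)$, which is at most $1/2$ because $d_y\geq2$.
\end{proof}

\begin{remark}[Origin of the constant]
The plain bound $3d\geq2L$ gives $1-W_1(\mu_x^\alpha,\mu_y^\alpha)\leq1/3$ for
every $\alpha$.  Bourne, Cushing, Liu, M\"unch, and Peyerimhoff showed that
the quotient defining $\kappa(x,y)$ is constant for
$\alpha\geq1/(\max\{d_x,d_y\}+1)$ \cite{BCLMP2018}.  Evaluating it at that
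endpoint explains the form of \eqref{eq:degree}.  The indicator terms in
\eqref{eq:key} make an appeal to their theorem unnecessary.
\end{remark}

\section{Examples and extremal graphs}\label{sec:examples}

\subsection{The five-cycle and its blow-ups}

For $m\geq1$, let $B_m$ have vertex set $(\Z/5\Z)\times\{1,\ldots,m\}$, with
distinct vertices $(i,s)$ and $(j,t)$ adjacent when $j-i\in\{0,\pm1\}$.  This
graph is regular of degree $D=3m-1$ and has diameter two.  Since $B_1=C_5$,
the case $m=1$ of the next proposition completes the proof of
Theorem~\ref{thm:half}.

\begin{proposition}[Sharpness]\label{prop:sharp}
For every $m\geq1$,
\[
\PathH_1(B_m;\R)\neq0,
\qquad
\kappa_{\min}(B_m)=\frac mD=\frac13\left(1+\frac1D\right).
\]
\end{proposition}

\begin{proof}
Define a linear form $\theta$ on $\cR_1$ by sending $e_{(i,s)(j,t)}$ to the
integer in $[-2,2]$ congruent to $j-i$ modulo $5$.  If $a\sim b\sim c$, then
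$\theta(e_{ab})+\theta(e_{bc})$ lies in $[-2,2]$ and is congruent to
$\theta(e_{ac})$, so the two are equal.  Thus $\theta$ vanishes on
$\partial\cA_2\supseteq\partial\Omega_2$.  It takes the value $5$ on the cycle
$\sum_ie_{(i,1)(i+1,1)}$, which is therefore not a boundary.

Let $x\sim y$, $1/2\leq\alpha<1$, and $q=(1-\alpha)/D$.  Leave mass $q$ at each
vertex of $N[x]\cap N[y]$, and move mass $\alpha-q$ from $x$ to $y$.  The sets
$N[x]\setminus N[y]$ and $N[y]\setminus N[x]$ have the same size, either $0$
or $m$.  Match them arbitrarily and move mass $q$ within each pair, over a
distance of at most two.  This coupling costs at most
\[
\alpha-q+2mq=1-mq.
\]
Hence every edge has curvature at least $m/D$.  Theorem~\ref{thm:degree}
supplies an edge of curvature at most $m/D$.
\end{proof}

\subsection{Rigidity at the threshold}

The following by-product is not needed for Theorem~\ref{thm:half}.  It answers
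the classification question in \cite[Problem~5.4]{BLY2026} for first homology
with real coefficients.

\begin{corollary}[Uniqueness of the five-cycle]
If $G$ is connected, $\PathH_1(G;\R)\neq0$, and $\kappa_{\min}(G)>4/9$, then
$G\cong C_5$.
\end{corollary}

\begin{proof}
Take $\omega$, $x$, $y$, and $L$ as in Section~\ref{sec:proof}.  The argument
there applies to every edge on which $|\omega|=1$.  Both ends of such an edge
have degree two, since otherwise \eqref{eq:degree} would bound its curvature
by $4/9$.  By \eqref{eq:divergence}, the other edge at each end also has
$|\omega|=1$.  As $G$ is connected, it is a cycle $C_n$, and $\omega=1$ along
one of its orientations.

Let $u$ precede $x$ and let $v$ follow $y$ in this orientation.  Then
$L(u,v)=3$, so $u\not\simeq v$ and $n\geq5$.  If $n\geq6$, then $u,x,y,v$ is a
shortest path and $L$ is the signed distance along it.  Thus $L\leq d$ on
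$N[x]\times N[y]$, and \eqref{eq:mean} gives $\kappa(x,y)\leq0$, a
contradiction.  Hence $n=5$.
\end{proof}

\end{document}
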